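\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ochi}{\overline{\chi}_{-y}}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
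\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Relative Hilbert schemes on Abelian surfaces]
{A short computation of the $\chi_{-y}$-genera of \\ relative Hilbert schemes on Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of G\"ottsche and Shende for the $\chi_{-y}$-genera of relative
Hilbert schemes of points over complete linear systems on Abelian surfaces, and hence of their formulas for
linear subsystems on Abelian and K3 surfaces. The new ingredient is a linear relation among these genera in
which the number of points is fixed and the polarization varies. It replaces the vanishing theorem needed in the
original proof, which becomes a corollary. The deformation types of moduli spaces of sheaves are not
needed either.
\end{abstract}

\maketitle

\section{Introduction}

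Fix a line bundle $L$ on a smooth complex projective surface $S$. A linear system $\P^\delta\subset|L|$ has
relative Hilbert schemes $\cC^{[n]}\to\P^\delta$, whose points are pairs $Z\subset C$ with $C$ a curve of the
system and $Z$ a subscheme of length $n$. Kool, Shende and Thomas \cite{KST} extracted the number of nodal
curves from the Euler numbers of these spaces, and G\"ottsche and Shende \cite{GS1} refined that count by
using the $\chi_{-y}$-genus. On K3 surfaces, Kawai and Yoshioka \cite{KY} had found the Hodge polynomials for
complete linear systems, and Maulik, Pandharipande and Thomas \cite{MPT} the Euler numbers for subsystems.
In \cite{GS2}, G\"ottsche and Shende determined the $\chi_{-y}$-genera for general subsystems on both Abelian and
K3 surfaces. Their main step is the case of complete linear systems on Abelian surfaces. The purpose of this
note is to simplify its proof.

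Put
\[
w(x):=\frac{y^{1/2}\big(1-e^{x(y^{1/2}-y^{-1/2})}\big)}{1-ye^{x(y^{1/2}-y^{-1/2})}},\qquad
X_{-y}(x):=\frac{x}{w(x)},\qquad
[d]_y:=\frac{y^{d/2}-y^{-d/2}}{y^{1/2}-y^{-1/2}}.
\]
For $M$ smooth and projective, $X_{-y}(M)$ is the multiplicative class of $T_M$ attached to the series
$X_{-y}(x)$. By Hirzebruch--Riemann--Roch its integral is the normalized genus
$\ochi(M):=y^{-\dim M/2}\chi_{-y}(M)$.

\begin{defn}\label{def:series}
For each $g\ge2$ choose an Abelian surface and a line bundle $L_g$ on it, with $L_g^2=2g-2$ and without higher
cohomology, for which the relative Hilbert schemes $\cC_g^{[n]}$ over $|L_g|$ are nonsingular. (Such choices
exist by Lemma \ref{lem:smooth}.) Set
\[
\A:=\sum_{g\ge2}\sum_{n\ge0}\ochi(\cC_g^{[n]})\,t^{n+1-g}q^{g-1}.
\]
The series $\K$ is defined in the same way from K3 surfaces, with $g\ge0$. Finally $D:=q\frac{d}{dq}$, the
series $\H$ is the solution of $D\H=\A$ with no $q^0$ term, and $\X:=w(\H)$.
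\end{defn}

The genus of a nonsingular $\cC^{[n]}$ over $\P^\delta$ is given by an expression in $\delta$ and the Chern
numbers of $(S,L)$; see \eqref{eq:res}. As in \cite{GS2}, its value at arbitrary Chern numbers is
written $\ochi(\cC^{[n]}_{[S,L],\delta})$. The same convention applies to integrals involving the hyperplane
class $H$ of $\P^\delta$, and $\delta$ is omitted when it equals $\chi(L)-1$.

\begin{thm}[\cite{GS2}]\label{thm:univ}
There are universal series $\B_1,\B_2\in\Q[y^{\pm1/2}][[t,q/t]]$ such that for all $k\ge0$
\begin{align*}
\sum_{g,n}\ochi\big(\cC^{[n]}_{[S,L],\chi(L)-1-k}\big)\,t^{n+1-g}q^{g-1}
 &=\X^k\,\B_1^{K_S^2}\B_2^{LK_S}\K^{\chi(\cO_S)/2}\A^{1-\chi(\cO_S)/2},\\
\sum_{g,n}\bigg(\int_{\cC^{[n]}_{[S,L]}}X_{-y}\big(\cC^{[n]}_{[S,L]}\big)H^k\bigg)t^{n+1-g}q^{g-1}
 &=\H^k\,\B_1^{K_S^2}\B_2^{LK_S}\K^{\chi(\cO_S)/2}\A^{1-\chi(\cO_S)/2}.
\end{align*}
Here $K_S^2$, $LK_S$ and $\chi(\cO_S)$ are held fixed, and $2g-2=L^2+LK_S$.
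\end{thm}

Subsystems of codimension $k$ are thus governed by $\X^k\A$ on Abelian surfaces and by $\X^k\K$ on K3
surfaces. The main theorem makes $\A$, and with it $\X$, explicit. Write
\[
\xi:=t+t^{-1}-y^{1/2}-y^{-1/2},\qquad \Phi(y,q):=\sum_{r,d>0}r^2(y^d-y^{-d})q^{rd}.
\]

\begin{thm}[\cite{GS2}]\label{thm:A}
For any choices in Definition \ref{def:series},
\begin{align*}
\A&=\sum_{r,d>0}r^2[d]_y\,\big(t^d+t^{-d}-y^{d/2}-y^{-d/2}\big)q^{rd}\\
&=\xi\sum_{r,d>0}r^2[d]_y[d]_{ty^{1/2}}[d]_{ty^{-1/2}}\,q^{rd}
=\frac{\Phi(y^{1/2}t,q)+\Phi(y^{1/2}/t,q)-\Phi(y,q)}{y^{1/2}-y^{-1/2}}.
\end{align*}
\end{thm}

The three expressions agree term by term, so only the first needs proof. The remaining series $\K$ is known
from \cite{KY}:
\begin{equation}\label{eq:KY}
\K^{-1}=\xi\,q\prod_{n>0}\Big((1-q^n)^{18}(1-yq^n)(1-y^{-1}q^n)\prod_{i,j=\pm1}(1-t^iy^{j/2}q^n)\Big).
\end{equation}
This formula plays no part in the proofs of Theorems \ref{thm:univ} and \ref{thm:A}.

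The refined invariants of \cite{GS1} are, up to a power of $y$, the coefficients in the expansion
$\sum_n\ochi(\cC^{[n]}_{[S,L],\delta})t^{n+1-g}=\sum_{i\ge0}N^i_{[S,L],\delta}\,\xi^{g-1-i}$. Let
\[
\widetilde{DG}_2:=\sum_{r,d>0}r[d]_y^2q^{rd},\qquad
\widetilde\Delta:=q\prod_{n>0}(1-q^n)^{20}(1-yq^n)^2(1-y^{-1}q^n)^2.
\]

\begin{cor}[\cite{GS1,GS2}]\label{cor:N}
Suppose $K_S$ is numerically trivial, and let $\delta=\chi(L)-1-k$ with $\delta,k\ge0$. Then
$N^i_{[S,L],\delta}=0$ for $i>\delta$, and
\[
N^\delta_{[S,L],\delta}=\Coeff_{q^{g-1}}
\frac{\widetilde{DG}_2^{\,k}\,\big(D\widetilde{DG}_2\big)^{1-\chi(\cO_S)/2}}{\widetilde\Delta^{\chi(\cO_S)/2}}.
\]
\end{cor}

The proof of Theorem \ref{thm:A} in \cite{GS2} adapts a recursion of Kawai and Yoshioka, and feeds two
substantial theorems into it. To evaluate the terms of the recursion, it uses Yoshioka's theorem
\cite[Thm.~0.1]{Y2} on the deformation types of moduli spaces of sheaves on Abelian surfaces. To find the
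coefficient of $t^0$, which the recursion does not see, it uses the vanishing $N^i_{[S,L],\delta}=0$ for
$i>\delta$, one of the main theorems of \cite{GS1}.

We keep the recursion and dispense with both theorems. The first is replaced by the observation that the
moduli spaces of positive dimension carry vector fields without zeros. The second is replaced by the relation
\begin{equation}\label{eq:intro}
\sum_{g\ge2}\frac{[g-1]_y}{(g-1)^2}\;\ochi(\cC_g^{[n]})=0\qquad\text{for each }n\ge1,
\end{equation}
which appears to be new. Exactly one of its terms, $g=n+1$, contributes to the coefficient of $t^0$ in $\A$, so it
determines that coefficient from the others. The relation holds because one of the universal series of
\cite{EGL} is a second derivative. The separate duality argument of \cite{GS2} for negative powers of $t$ also
disappears, since the coefficients of $t^d$ and $t^{-d}$ are the first two terms of one recursion.

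Besides standard facts on moduli of sheaves and pairs and on Hodge theory, the proof uses the multiplicativity
theorem of \cite{EGL}, Bott's vanishing of Chern numbers, and the faithfulness of the Fourier--Mukai transform.
Each is stated where it is applied. Lemmas \ref{lem:ext}, \ref{lem:smooth} and \ref{lem:count} are known, and
we include their short proofs.

\section{Universal series}\label{sec:universal}

This section contains the proofs of Theorem \ref{thm:univ} and of the relation \eqref{eq:intro}.

\subsection{Tautological integrals}

The argument of this subsection is that of \cite{G,GS2}, with a single change of variable. Let
$R:=\Q[y^{\pm1/2}]$. Differentiating $w=w(x)$ gives
\[
\frac{dw}{dx}=\rho:=(1-y^{1/2}w)(1-y^{-1/2}w).
\]
So $w\in x+x^2R[[x]]$, and the operator $\partial:=\frac{d}{dx}=\rho\frac{d}{dw}$ maps $R[w]$ into $\rho R[w]$.
For a vector bundle $V$ with Chern roots $v_i$, put $\Pi(V):=\prod_iw(x+v_i)$. By Taylor's formula this class is a
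\emph{polynomial} in $w$. Let $L^{[n]}$ be the bundle on $S^{[n]}$ with fibres $H^0(L|_Z)$, and define
\[
U^{S,L}:=\sum_{n\ge0}t^n\int_{S^{[n]}}X_{-y}(S^{[n]})\,\Pi(L^{[n]})\ \in\ 1+tR[w][[t]].
\]

The scheme $\cC^{[n]}\subset S^{[n]}\times\P^\delta$ is the zero scheme of a section of
$L^{[n]}\boxtimes\cO(1)$. Its fibres over $\P^\delta$ have dimension at most $n$, because the subschemes of $S$ of
length $j$ supported at a given point form a family of dimension $j-1$ \cite{Br}. So it has the expected
dimension $n+\delta$, and if it is nonsingular the section is transverse. In that case the normal bundle
sequence and the Euler sequence give
\begin{equation}\label{eq:res}
\int_{\cC^{[n]}}X_{-y}(\cC^{[n]})\,H^k=\Coeff_{t^n}\res_{x=0}\frac{x^k\,U^{S,L}}{w^{\delta+1}}\,dx.
\end{equation}

By \cite[Thm.~4.2]{EGL}, the generating series of the integrals over $S^{[n]}$ of a multiplicative class of the
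tangent bundle times a multiplicative class of $L^{[n]}$ has a logarithm which is a universal linear function of
$L^2$, $LK_S$, $K_S^2$, $\chi(\cO_S)$. This applies to $U^{S,L}$, the leading term $w^n$ of $\Pi(L^{[n]})$ being
absorbed into $t^n$. The coefficients of the linear function are rational combinations of series
$\log U^{S,L}$, so
\begin{equation}\label{eq:EGL}
U^{S,L}=a_0^{g-1}a_1^{K_S^2}a_2^{LK_S}a_3^{\chi(\cO_S)},\qquad a_i=a_i(w)\in1+tR[w][[t]].
\end{equation}
Thus the right side of \eqref{eq:res} makes sense for arbitrary Chern numbers, and $\A$ and $\K$ do not depend
on the choices made in Definition \ref{def:series}.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The substitution $Q=w/a_0(w)$ is invertible over $R[[t]]$. Let $w=W(Q)$ be its inverse, put $q=tQ$, and set
\[
\B_1:=a_1(W),\qquad \B_2:=Wa_2(W),\qquad \B_3:=a_3(W)/W.
\]
Write $x(w)$ for the series inverse to $w(x)$. We have $\chi(L)=g-1-LK_S+\chi(\cO_S)$, so the dependence of
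$U^{S,L}w^{-\chi(L)}$ on $g$ is through the factor $Q^{1-g}$. Computing residues in the variable $Q$, we obtain
for every $\psi\in R[[w]]$
\[
\sum_gQ^{g-1}\res_{x=0}\frac{\psi(w)\,U^{S,L}}{w^{\chi(L)}}\,dx
=\psi(W)\,\B_1^{K_S^2}\B_2^{LK_S}\B_3^{\chi(\cO_S)}\,D\big(x(W)\big).
\]
For $\psi=1$ and Abelian surfaces this reads $\A=D(x(W))$, whence $x(W)=\H$ and $W=\X$. For $\psi=1$ and K3
surfaces it reads $\K=\B_3^2\A$; we take $\B_3$ as the square root of $\K/\A$. The two formulas of the theorem
are the cases $\psi=w^k$ and $\psi=x(w)^k$.
\end{proof}

\subsection{A relation between different polarizations}

Let $A$ be an Abelian surface and $L$ a line bundle on it with $\lambda:=c_1(L)$ and $m:=\lambda^2/2=g-1$.
With $b:=\log a_0$, Equation \eqref{eq:EGL} becomes $U^{A,L}=e^{mb}$. For $m\ge1$ we abbreviate
$c(m,n):=\ochi(\cC^{[n]}_{m+1})$. Since $\chi(L)=m$ and $dx=dw/\rho$, Equation \eqref{eq:res} says
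\begin{equation}\label{eq:c}
c(m,n)=\Coeff_{w^mt^n}\frac{w\,e^{mb}}{\rho}.
\end{equation}

In the next lemma we read off the term linear in $L^2$ on the generalized Kummer variety.
Nieper-Wi{\ss}kirchen \cite{NW} used this device to compute the Chern numbers of that variety.

\begin{lem}\label{lem:second}
There is a series $f\in tR[w][[t]]$ with $b=\partial^2f$.
\end{lem}

\begin{proof}
Take $L$ ample and fix $n\ge1$. Let $K_n$ be the fibre over $0$ of the summation map $A^{[n]}\to A$. The map
$\nu\colon A\times K_n\to A^{[n]}$, $(a,Z)\mapsto Z+a$, is the base change of multiplication by $n$ on $A$, so it is
\'etale of degree $n^4$. Therefore, for every integer $j$,
\begin{equation}\label{eq:j}
\Coeff_{t^n}e^{j^2mb}=\frac1{n^4}\int_{A\times K_n}X_{-y}(K_n)\,\Pi(V_j),\qquad V_j:=\nu^*(L^{\otimes j})^{[n]}.
\end{equation}
Denote points of $A\times A\times K_n$ by $(z,a,Z)$. Let $\mathcal Z$ be the subscheme $z\in Z$, and let $p$ be
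the projection forgetting $z$. The pullback of $\lambda$ under $(z,a)\mapsto z+a$ is
$\lambda_z+\beta+\lambda_a$ with $\beta\in H^1(A)\otimes H^1(A)$. By Grothendieck--Riemann--Roch,
\[
\ch(V_j)=p_*\big(\ch(\cO_{\mathcal Z})\,e^{j(\lambda_z+\beta+\lambda_a)}\big).
\]
Regard $j$ as a variable, and give an element of $j^i\,H^l(A)\otimes H^*(K_n)$ the weight $l-2i$. Every term of
$\ch(V_j)$ has weight $\le0$, and those involving $\lambda_z$ or $\beta$ have negative weight. The part of weight
zero is thus $e^{j\lambda}\ch(\cO^{[n]}|_{K_n})$. As $\Pi(V_j)$ is a polynomial in the components of $\ch(V_j)$,
its part of weight zero is obtained from $\Pi(\cO^{[n]}|_{K_n})$ by the shift $x\mapsto x+j\lambda$.

Integration over $A$ requires $l=4$, so the coefficient of $j^2$ on the right of \eqref{eq:j} involves only weight
zero. Comparing these coefficients gives
\[
m\Coeff_{t^n}b=\frac1{n^4}\int_A\frac{\lambda^2}{2}\cdot\partial^2\int_{K_n}X_{-y}(K_n)\,\Pi(\cO^{[n]}|_{K_n}).
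\]
The first integral is $m$ and the second lies in $R[w]$.
\end{proof}

\begin{prop}\label{prop:relation}
For fixed $n\ge1$ only finitely many $c(m,n)$ are nonzero, and
\[
\sum_{m\ge1}\frac{[m]_y}{m^2}\,c(m,n)=0.
\]
\end{prop}

\begin{proof}
Both $\partial f$ and $b=\partial^2f$ are divisible by $\rho$ in $R[w][[t]]$. Hence $wb^i/\rho$ is divisible by
$\rho^{i-1}$, and every term of
\[
G:=\partial f+\sum_{i\ge2}\frac1{i!}\Big(w\frac{d}{dw}\Big)^{i-2}\,\frac{wb^i}{\rho}
\]
lies in $\rho R[w][[t]]$. The sum converges because $t$ divides $b$. Since $w\frac{d}{dw}\partial f=wb/\rho$, we have
\[
m^2\Coeff_{w^m}G=\Coeff_{w^m}\sum_{i\ge1}\frac{m^i}{i!}\,\frac{wb^i}{\rho}
=\Coeff_{w^m}\frac{w(e^{mb}-1)}{\rho}.
\]
By \eqref{eq:c}, the polynomial $G_n(w):=\Coeff_{t^n}G$ therefore differs from
$\sum_{m\ge1}c(m,n)w^m/m^2$ by a constant. It is divisible by $\rho$, so $G_n(y^{1/2})-G_n(y^{-1/2})=0$.
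\end{proof}

\begin{rem}
For $n=1$ the coefficient of $t$ in $f$ is $w$, so $G_1=\rho=1-[2]_yw+w^2$. This gives $c(1,1)=-[2]_y$ and
$c(2,1)=4$, the normalized genera of a curve of genus two and of an Abelian surface blown up in four points.
\end{rem}

\section{Sheaves on the Abelian surface}\label{sec:abelian}

We now compute $c(m,n)$ for $n\ne m$, and then obtain $c(n,n)$ from Proposition \ref{prop:relation}. By
\eqref{eq:c} we are free to choose the surface. Let $(A,L)$ be a very general polarized Abelian surface of type
$(1,m)$, so that $\NS(A)=\Z\lambda$. Then $A$ is simple and every curve of class $\lambda$ is integral. We write
$\tau_a$ for translation by $a$. The map $\phi(a):=\tau_a^*L\otimes L^{-1}$ is an isogeny $A\to\Pic^0(A)$, so
translations act transitively on $\Pic^\lambda(A)$. By generic smoothness, any translation equivariant morphism
from a nonsingular variety to $\Pic^\lambda(A)$ is smooth.

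\subsection{Stability and extensions}

Define the degree of a sheaf by $c_1(E)=\deg(E)\lambda$. For a sheaf $E$ of degree one, of any rank $\ge0$,
Gieseker semistability and stability both amount to the following condition: \emph{$E$ has no nonzero subsheaf
of finite length, and its subsheaves of smaller rank have degree $\le0$.} For such $E$ we have
$H^2(E)=\Hom(E,\cO_A)^*=0$, since the kernel of a nonzero map to $\cO_A$ would have smaller rank and positive
degree.

The following is a special case of \cite[Lem.~2.1]{Y1}.

\begin{lem}\label{lem:ext}
Let $0\to\cO_A\to E\to F\to0$ be exact, with $\deg E=1$. Then $E$ is stable if and only if $F$ is stable and the
sequence does not split.
\end{lem}

\begin{proof}
For $T$ of finite length, $\Ext^1(T,\cO_A)=H^1(T)^*=0$. Suppose $E$ is stable. A subsheaf of $F$ of finite length
lifts to $E$, so it is zero. A subsheaf of $F$ of smaller rank has a preimage in $E$ of smaller rank and the same
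degree. Thus $F$ is stable. A splitting would make $F$ a destabilizing subsheaf of $E$.

Conversely, suppose $F$ is stable and $E$ is not. Neither $\cO_A$ nor $F$ has a nonzero subsheaf of finite length, so
there is $E'\subset E$ with $\rk E'\le\rk F$ and $\deg E'>0$. As $\deg(E'\cap\cO_A)\le0$, the image $F'\subset F$ of
$E'$ has positive degree, hence full rank. It follows that $E'\cap\cO_A=0$, so the sequence splits over $F'$, and
that $F/F'$ has finite length. Then $\Ext^1(F,\cO_A)\to\Ext^1(F',\cO_A)$ is injective, and the sequence splits.
\end{proof}

The next lemma allows us to use $(A,L)$ in Definition \ref{def:series}. For its K3 analogue see \cite{KY}.

\begin{lem}\label{lem:smooth}
The relative Hilbert schemes $\cC^{[n]}$ over $|L|$ are nonsingular.
\end{lem}

\begin{proof}
Let $Y$ be the scheme of pairs $Z\subset C$ with $Z$ of length $n$ and $C$ any curve of class $\lambda$. As
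$\cC^{[n]}$ is a fibre of $Y\to\Pic^\lambda(A)$, it suffices to show that $Y$ is nonsingular. The curves of class
$\lambda$ form a $\P^{m-1}$-bundle over $\Pic^\lambda(A)$, and $Y$ is locally cut out by $n$ equations in its
product with $A^{[n]}$. So $Y$ has dimension at least $m+n+1$ at every point.

A point of $Y$ is a sheaf $E=I_Z(C)$ with a nonzero section $s$ up to scale. The tangent space to
$A^{[n]}\times\Pic^\lambda(A)$ at $E$ is $\Ext^1(E,E)$, and $s$ extends in the direction $v$ exactly when
$v\circ s=0$ in $H^1(E)$. If $v\mapsto v\circ s$ is surjective, the tangent space to $Y$ has dimension
$(2n+2)-h^1(E)+h^0(E)-1=m+n+1$, as required.

The Serre dual map $\Ext^1(E,\cO_A)\to\Ext^1(E,E)$ has as its kernel the cokernel of $\Hom(E,E)\to\Hom(E,F)$,
where $F=E/s\cO_A$ is a stable sheaf on $C$. Any map $E\to F$ kills $s$ away from $Z$, hence everywhere by purity of
$F$. So $\Hom(E,F)=\Hom(F,F)=\C$, and the cokernel is zero.
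\end{proof}

\subsection{The genera of the moduli spaces}

For $r\ge0$ and $d>0$, let $\widetilde\cM(r,d)$ be the projective moduli scheme of stable sheaves with Chern character
$(r,\lambda,d)$ \cite{HL}. These sheaves have $\chi(E)=d$. By \cite{Mu3}, $\widetilde\cM(r,d)$ is nonsingular of
dimension $2-\chi(E,E)=2+2(m-rd)$. Let $\cM(r,d)$ be the fibre over $L$ of
$\det\colon\widetilde\cM(r,d)\to\Pic^\lambda(A)$. It is nonsingular of dimension $2(m-rd)$, and empty if $rd>m$.

The ideas behind the next two lemmas come from Mukai's theory of semihomogeneous bundles \cite{Mu1}. The second
is also in \cite[Lem.~4.19]{Y2}.

\begin{lem}\label{lem:vanish}
If $rd\ne m$, then $\chi_{-y}(\cM(r,d))=0$.
\end{lem}

\begin{proof}
The rule $a\cdot E:=\tau_{ra}^*E\otimes\phi(a)^{-1}$ preserves determinants and defines an action of $A$ on
$\cM(r,d)$. It is enough to show that there is no fixed point. Indeed, the stabilizers are then finite because
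$A$ is simple, so a nonzero element of the Lie algebra of $A$ gives a holomorphic vector field without zeros.
All Chern numbers of a compact complex manifold with such a field vanish \cite{Bo}.

Suppose $E$ is fixed. Let $\mathcal L$ be the line bundle on $A\times A$ with fibre
$L_{z+a}\otimes L_z^{-1}\otimes L_a^{-1}$ at $(z,a)$, and let $\sigma(z,a)=z+ra$. The family
$\sigma^*E\otimes\mathcal L^{-1}$ is flat over the second factor, and all its members are isomorphic to the
simple sheaf $E$. By Grauert's theorem it is $E\boxtimes J$ for a line bundle $J$. Restrict this isomorphism to
$\{z\}\times A$. If $r=0$, we get $\phi(z)^{-1}\cong J$ for all $z$ on the support curve of $E$, which is impossible
as $\phi$ is finite. If $r>0$, take $z$ where $E$ is locally free. Comparing Chern characters gives
$(r,r^2\lambda,r^4d)=r\,e^{c_1(J)}$. Hence $c_1(J)=r\lambda$ and $r^4d=r^3m$, contrary to the hypothesis.
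\end{proof}

\begin{lem}\label{lem:count}
If $rd=m$, then $\cM(r,d)$ consists of $r^2$ points.
\end{lem}

\begin{proof}
Choose a symplectic basis of $H_1(A,\Z)$ with $\lambda(u_1,v_1)=1$ and $\lambda(u_2,v_2)=m$. The sublattice spanned by
$ru_1,v_1,u_2,v_2$ defines an isogeny $\pi\colon B\to A$ of degree $r$ for which $\eta:=\pi^*\lambda/r$ is
integral. For $J\in\Pic^\eta(B)$ we have $\pi^*\pi_*J=\bigoplus_{\gamma\in\ker\pi}\tau_\gamma^*J$. So $\pi_*J$ has
Chern character $(r,\lambda,d)$ and is slope semistable, hence stable. Because stable sheaves are simple, the
equality
\[
\Hom(\pi_*J,\pi_*J')=\bigoplus_{\gamma\in\ker\pi}\Hom(\tau_\gamma^*J,J')
\]
shows that the nonempty fibres of $\pi_*\colon\Pic^\eta(B)\to\widetilde\cM(r,d)$ are free orbits of $\ker\pi$.

This map is surjective. To see this, let $E\in\widetilde\cM(r,d)$. The Fourier--Mukai transform of a nonzero sheaf is
nonzero \cite{Mu2}, so $\Ext^*(\pi_*J,E)=H^*(\pi^*E\otimes J^{-1})\neq0$ for some $J\in\Pic^\eta(B)$. Since
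$\chi(\pi_*J,E)=2(rd-m)=0$, one of $\Hom(\pi_*J,E)$ and $\Ext^2(\pi_*J,E)=\Hom(E,\pi_*J)^*$ is nonzero. By
stability $E\cong\pi_*J$.

Now fix $J$ and consider
\[
\Pic^0(A)\xrightarrow{\ P\mapsto J\otimes\pi^*P\ }\Pic^\eta(B)\xrightarrow{\ \pi_*\ }\widetilde\cM(r,d)
\xrightarrow{\ \det\ }\Pic^\lambda(A).
\]
The first two maps are surjective and $r$ to one. The composite is $P\mapsto\det(\pi_*J)\otimes P^{\otimes r}$, which is
surjective and $r^4$ to one. So each fibre of $\det$ has $r^2$ points.
\end{proof}

\subsection{The recursion of Kawai and Yoshioka}

Mixed Hodge theory extends $\chi_{-y}$ to an additive invariant of arbitrary varieties, unchanged by bijective
morphisms. If $V\to V'$ is projective and all its fibres are homeomorphic to $\P^{i-1}$, then
$\chi_{-y}(V)=\frac{y^i-1}{y-1}\chi_{-y}(V')$, by Leray--Hirsch for the powers of a relatively ample class.

Let $\cP(r,d)$ be the projective moduli scheme of pairs consisting of $E\in\cM(r,d)$ and a nonzero section of $E$
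up to scale \cite{LeP,He}. Following \cite{KY,GS2}, we compare two morphisms to $\cM(r,d)$. Forgetting the section
gives $\cP(r,d)\to\cM(r,d)$, with fibre $\P H^0(F)$ over $F$. By Lemma \ref{lem:ext}, taking the cokernel of the
section gives $\cP(r+1,d)\to\cM(r,d)$, with fibre $\P\Ext^1(F,\cO_A)=\P(H^1(F)^*)$. Stratify $\cM(r,d)$ by
$h^1(F)$. Since $h^0(F)=d+h^1(F)$, we find
\begin{equation}\label{eq:rec}
\chi_{-y}(\cP(r,d))-y^d\chi_{-y}(\cP(r+1,d))=\frac{y^d-1}{y-1}\,\chi_{-y}(\cM(r,d)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The space $\cP(r,d)$ is empty for $rd>m$. By Lemma \ref{lem:vanish} the right side of \eqref{eq:rec} vanishes unless
$rd=m$, and in that case Lemma \ref{lem:count} evaluates it. Therefore
\[
\chi_{-y}(\cP(0,d))=y^d\chi_{-y}(\cP(1,d))=
\begin{cases}y^m\,\dfrac{y^d-1}{y-1}\,\dfrac{m^2}{d^2}&\text{if }d\mid m,\\[2mm]0&\text{otherwise.}\end{cases}
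\]
Both of these spaces are relative Hilbert schemes. Sending $Z\subset C$ to the dual of the inclusion
$I_{Z/C}\to\cO_C$ identifies $\cC^{[m+d]}$ with $\cP(0,d)$ \cite[App.~B]{PT}. Sending it to $I_Z\otimes L$, with the
equation of $C$ as section, identifies $\cC^{[m-d]}$ with $\cP(1,d)$ for $d\le m$. As
$\dim\cC^{[m\pm d]}=2m-1\pm d$, normalizing gives, for all $m\ge1$ and $n\ge0$ with $d:=|m-n|>0$,
\begin{equation}\label{eq:off}
\frac{c(m,n)}{m^2}=\begin{cases}[d]_y/d^2&\text{if }d\mid m,\\0&\text{otherwise.}\end{cases}
\end{equation}

The condition $d\mid m$ is equivalent to $d\mid n$. Substituting \eqref{eq:off} into Proposition
\ref{prop:relation}, and noting that $[0]_y=0$, we obtain for $n\ge1$
\[
[n]_y\,\frac{c(n,n)}{n^2}+\sum_{d\mid n}\frac{[d]_y}{d^2}\big([n+d]_y+[n-d]_y\big)=0.
\]
Since $[n+d]_y+[n-d]_y=[n]_y(y^{d/2}+y^{-d/2})$, this says
\begin{equation}\label{eq:diag}
c(n,n)=-\sum_{rd=n}r^2[d]_y\big(y^{d/2}+y^{-d/2}\big).
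\end{equation}
Inserting \eqref{eq:off} and \eqref{eq:diag} into $\A=\sum_{m,n}c(m,n)\,t^{n-m}q^m$ proves the theorem.
\end{proof}

\section{Consequences for the refined invariants}

It remains to deduce Corollary \ref{cor:N}. A Laurent polynomial in $t$ over $R$ which is invariant under
$t\mapsto t^{-1}$ is a polynomial in $\xi$. By Theorem \ref{thm:A}, the series $\A/\xi$ and $\H/\xi$ therefore lie in
$q+q^2R[\xi][[q]]$. The same holds for $\X/\xi$, and $\X/\xi\equiv\H/\xi$ modulo $\xi$, because $w(x)=x+O(x^2)$. By
\eqref{eq:KY}, $\xi\K\in q^{-1}+R[\xi][[q]]$. Hence
\[
\X^k\K^{\chi(\cO_S)/2}\A^{1-\chi(\cO_S)/2}\in\xi^{\,k+1-\chi(\cO_S)}R[\xi]((q)).
\]
When $K_S$ is numerically trivial, the exponent of $\xi$ equals $g-1-\delta$. So Theorem \ref{thm:univ} gives
$N^i_{[S,L],\delta}=0$ for $i>\delta$. To find $N^\delta_{[S,L],\delta}$, divide by this power of $\xi$ and set
$\xi=0$, that is, $t=y^{1/2}$. Then $\A/\xi$ becomes $\sum r^2d\,[d]_y^2q^{rd}=D\widetilde{DG}_2$, so $\X/\xi$ becomes
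$\widetilde{DG}_2$, while $\xi\K$ becomes $1/\widetilde\Delta$. This is the stated formula. \qed

\end{document}
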